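\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathtools}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}
\def\Z{\mathbb{Z}}\def\Q{\mathbb{Q}}\def\F{\mathbf{F}}\def\Sch{\mathfrak{S}}
\newcommand{\dual}[1]{#1^{\mathrm{c}}}
\title{Gysin maps for all Schubert bundles and duality in flag bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Push-forward, flag bundle, Schubert bundle, divided difference, duality theorem}
\subjclass{14C17, 14M15, 14N15, 05E05}
\begin{document}
\begin{abstract}
We extend the Gysin formula of Darondeau and Pragacz from Kempf--Laksov bundles to all Schubert bundles of flags of length $d$. The push-forward is one coefficient of an explicit product in at most $d(1+\lceil\log_2d\rceil)$ variables, and we determine exactly when $d$ variables suffice. We also extend their duality theorem from Grassmann bundles to all flag bundles.
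\end{abstract}
\maketitle

\section{Introduction}
Much of Schubert calculus consists in integrating polynomials in Chern classes over Schubert varieties. By the work of Bernstein--Gelfand--Gelfand~\cite{BGG} and Demazure~\cite{Dem}, such an integral is computed by divided differences, with one step for each dimension of the variety. In Grassmannians, the desingularization of Kempf and Laksov~\cite{KL} leads to much shorter computations.

Let $E$ be a vector bundle on a nonsingular variety $X$, with a reference flag $E_1\subsetneq\dots\subsetneq E_n=E$, where $E_q$ has rank $q$. Let $\F(1,\dots,d)(E)\to X$ be the bundle of flags $V_1\subsetneq\dots\subsetneq V_d$, $\dim V_i=i$, in the fibers of $E$. Its Schubert bundles $\varpi_w\colon\Omega_w\to X$ are indexed by the \emph{words} $w=(w_1,\dots,w_d)$ made of distinct letters of $\{1,\dots,n\}$. The increasing words give the Kempf--Laksov bundles. For these, Darondeau and Pragacz~\cite{DP2} expressed the push-forward of any polynomial in the universal Chern roots as one coefficient of a product in $d$ variables, which involves only the Segre classes of the bundles $E_{w_i}$. They also proved a strong duality theorem: along a Grassmann bundle, a product of two Schur classes is pushed forward to a skew Schur class.

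Gysin formulas of this shape are known for flag bundles of classical types~\cite{DP1}, for flag bundles in complex cobordism~\cite{NN}, and for Schubert bundles in isotropic Grassmann bundles~\cite{Dar}. When $X$ is a point, Postnikov--Stanley~\cite{PS} and Hatam--Johnson--Liu--Macaulay~\cite{HJLM} obtained related determinantal formulas under pattern avoidance hypotheses. For an arbitrary Schubert variety one can use a Bott--Samelson resolution, as in~\cite{Duan}. This takes $\dim(\Omega_w/X)$ variables, a number which grows with $n$ and can be quadratic in $d$ already for $n=d$.

We prove three main results: a Gysin formula for every word (Theorem~\ref{theo:gysin}), the classification of the words having a formula in $d$ variables (Theorem~\ref{theo:range}), and a duality theorem for flag bundles (Theorem~\ref{theo:duality}).

The Gysin formula is established in Sect.~\ref{se:gysin}. If $w$ consists of $k$ increasing runs, it has $d(1+\lceil\log_2k\rceil)$ variables, whatever $n$ is. It again involves only the Segre classes of the $E_{w_i}$, and for $k=1$ it is the formula of~\cite{DP2}. The main step is a formula without auxiliary variables for permutations with one descent. Their Schubert varieties may be singular, like the birational models used in~\cite{Dar}. We then assemble these formulas following the classical merge sort algorithm. The method also applies in $K$-theory, and in the symplectic and orthogonal settings.

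Sect.~\ref{se:number} deals with the number of variables. A formula in $d$ variables exists if and only if a certain completion of $w$ avoids the patterns $3142$ and $4231$. For $d=n$, chains of projective bundles can require $d^2/4$ variables, and the order $d\log d$ is optimal among all formulas obtained by composing formulas without auxiliary variables. We do not know whether this lower bound holds for arbitrary product formulas.

In Sect.~\ref{se:duality} we show that a product of two Schubert polynomials is pushed forward to a Stanley symmetric function. In Sect.~\ref{se:giambelli} we deduce from Theorem~\ref{theo:gysin} a formula for all Schubert classes.

We end this introduction with some conventions. We use the intersection theory of~\cite{Ful}, over an algebraically closed field. The push-forward of a polynomial $P$ in Chern classes from a possibly singular variety $Y$ is that of $P\cap[Y]$, and pullbacks are omitted from the notation. The universal subbundles are denoted by $U_i$, and we set
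\[
x_i=-c_1(U_i/U_{i-1}),\qquad y_l=-c_1(E_l/E_{l-1}).
\]
The Segre polynomial of $E_q$ at $1/t$ thus satisfies $t^{-q}s_{1/t}(E_q)=\prod_{l\le q}(t-y_l)^{-1}$. In identities between polynomials, the $x_i$ and $y_l$ are indeterminates. We write $[a,b]=\{a,\dots,b\}$. In the symmetric group $S_n$, we denote by $\sigma_i$ the simple transpositions, by $\ell$ the length and by $\le$ the Bruhat order. Lastly, $y_v=(y_{v_1},\dots,y_{v_n})$.

\section{Schubert bundles in flag bundles}\label{se:gysin}
\subsection{Schubert bundles and divided differences}
\begin{defi}
For a word $w=(w_1,\dots,w_d)$, the \emph{Schubert bundle} $\Omega_w\subseteq\F(1,\dots,d)(E)$ is the closure of the locus of flags such that
\begin{equation}\label{eq:cell}
\dim(V_p\cap E_q)=\#\{i\le p: w_i\le q\}\quad\text{for all }p,q.
\end{equation}
\end{defi}
Every Schubert bundle in a partial flag bundle $\F(d_1,\dots,d_m)(E)$, with $d_m=d$, is the birational image of some $\Omega_w$, where the descents of $w$ are among $d_1,\dots,d_{m-1}$. By the projection formula, it is therefore enough to study the maps $\varpi_w$.

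We recall some classical facts (\cite{BGG}, \cite{Dem}, \cite{Ful92}, \cite[Chap.~II and~IV]{Mac}). Let $\partial_i=(x_i-x_{i+1})^{-1}(1-\sigma_i)$, and let $\partial_u=\partial_{i_1}\cdots\partial_{i_l}$ for a reduced decomposition $u=\sigma_{i_1}\cdots\sigma_{i_l}$. Denote by $\overline w\in S_n$ the word $w$ followed by the missing letters in increasing order. The Bott--Samelson resolution gives
\begin{equation}\label{eq:BGG}
(\varpi_w)_*f(x_1,\dots,x_d)=(\partial_{\overline w}f)(y_1,\dots,y_n).
\end{equation}
The Schubert polynomial $\Sch_u$ is homogeneous of degree $\ell(u)$, one has $\Sch_{\mathrm{id}}=1$, and
\begin{equation}\label{eq:sch}
\partial_v\Sch_u=\begin{cases}\Sch_{uv^{-1}}&\text{if }\ell(uv^{-1})=\ell(u)-\ell(v),\\0&\text{otherwise.}\end{cases}
\end{equation}
For $w\in S_n$, there are rational functions $c_{v,w}\in\Q(y)$ such that
\begin{equation}\label{eq:loc}
(\partial_wf)(y)=\sum_{v\le w}c_{v,w}f(y_v),\qquad
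c_{w,w}=\prod_{p<q,\ w_p>w_q}\frac1{y_{w_p}-y_{w_q}}.
\end{equation}

We shall use auxiliary variables $t_a$. They are totally ordered in some way, and are all regarded as greater than the $y_l$. If $t$ is greater than $t'$, we expand $1/(t-t')$ as $\sum_{j\ge0}t'^jt^{-j-1}$. We write $[t^{-1}](P)$ for the coefficient of $\prod_at_a^{-1}$ in the expansion of $P$. Equivalently, one takes the sum of the residues at all finite poles in each variable in turn, beginning with the greatest.

\begin{defi}\label{defi:product}
A \emph{product formula in $N$ variables} for the word $w$ is an identity
\[
(\partial_{\overline w}f)(y)=[t^{-1}]\big(f(t_1,\dots,t_d)\,K\big)\qquad\text{for all }f\in\Z[x_1,\dots,x_d],
\]
whose \emph{kernel} $K$ is a constant times a product of integer powers of the linear forms $t_a$, $t_a-t_b$ and $t_a-y_l$, with $a,b\in[1,N]$.
\end{defi}

\subsection{Gysin formulas for shuffles}
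The following criterion is a variant of the usual characterization of equivariant Schubert classes by support and degree (cf.~\cite{KK}).

\begin{lemm}\label{lemm:criterion}
Let $w\in S_n$, let $I_1,\dots,I_n$ be subsets of $[1,n]$ with $w_p\in I_p$, and let
\begin{equation}\label{eq:kernel}
K=\pm\prod_{p<q,\ I_p\cap I_q\ne\emptyset}(t_q-t_p)\ \prod_{p=1}^n\prod_{l\in I_p}\frac1{t_p-y_l}.
\end{equation}
Assume that
\begin{enumerate}
\item every permutation $v\in I_1\times\dots\times I_n$ satisfies $v\le w$;
\item the residue of $K$ at $t=y_w$ is $c_{w,w}$.
\end{enumerate}
Then $(\partial_wf)(y)=[t^{-1}](f(t)K)$ for every polynomial $f$.
\end{lemm}
\begin{proof}
Let $\Phi(f)=[t^{-1}](f(t)K)$. Expanding $K$ shows that $\Phi(f)$ is a polynomial in $y$. Taking residues shows that $\Phi(f)=\sum c_vf(y_v)$, where $v$ runs over $I_1\times\dots\times I_n$ and $c_v$ is the value of $K\prod_p(t_p-y_{v_p})$ at $t=y_v$. If $v_p=v_q$ with $p<q$, then $K$ has the factor $t_q-t_p$, so $c_v=0$. By (1), only permutations $v\le w$ remain. The $c_v$ are homogeneous of a common degree, which is $-\ell(w)$ by (2). Hence $\Phi$, like $\partial_w$, vanishes on the polynomials of degree less than $\ell(w)$.

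By (2) and the triangularity of~\eqref{eq:loc}, there are $g_u\in\Q(y)$ such that
\[
\Phi(f)-(\partial_wf)(y)=\sum_{u<w}g_u\cdot(\partial_uf)(y)\quad\text{for all }f.
\]
Suppose that some $g_u$ is not zero, and choose such a $u$ of minimal length. For $f=\Sch_u$, the left hand side is zero, whereas the right hand side is $g_u$ by~\eqref{eq:sch}. This is a contradiction.
\end{proof}

We call $u\in S_m$ a \emph{shuffle} if $u_1<\dots<u_a$ and $u_{a+1}<\dots<u_m$ for some $a\le m$.

\begin{prop}\label{prop:shuffle}
For a shuffle $u$ as above and any polynomial $f$ in $m$ variables,
\begin{equation}\label{eq:shuffle}
(\partial_uf)(y)=[t^{-1}]\Bigg(f(t)\prod_{p\le a}\frac{\prod_{q<p}(t_p-t_q)}{\prod_{l\le u_p}(t_p-y_l)}\ \prod_{p>a}\frac{\prod_{q:\,u_q>u_p}(t_p-t_q)}{\prod_{l\ge u_p}(t_p-y_l)}\Bigg),
\end{equation}
where all indices lie in $[1,m]$.
\end{prop}
\begin{proof}
Take $I_p=[1,u_p]$ for $p\le a$ and $I_p=[u_p,m]$ for $p>a$. Two intervals of the same kind always meet. For $q\le a<p$, the intervals $I_q$ and $I_p$ meet exactly when $u_q>u_p$. So the kernel has the form~\eqref{eq:kernel}.

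Let $v\in I_1\times\dots\times I_m$ be a permutation. The relation $v\le u$ means that
\[
\#\{i\le p:v_i\le l\}\ge\#\{i\le p:u_i\le l\}\quad\text{for all }p,l.
\]
For $p\le a$ this holds because $v_i\le u_i$ for $i\le p$. For $p>a$ it follows by taking complements, because $v_i\ge u_i$ for $i>p$.

In the residue at $y_u$, each factor with $p>a$ contributes $1$, and each factor with $p\le a$ contributes $\prod_{q>a,\,u_q<u_p}(y_{u_p}-y_{u_q})^{-1}$. The product is $c_{u,u}$, so Lemma~\ref{lemm:criterion} applies.
\end{proof}

This contains the formula of~\cite{DP2}. Indeed, if $w$ is an increasing word, then $\overline w$ is a shuffle with $a=d$. If $f$ depends only on $d$ variables, we extract $t_{d+1}^{-1},\dots,t_n^{-1}$ in this order. When its turn comes, $t_p$ occurs only in the $p$th factor, whose leading term is $t_p^{-1}$. We are left with
\begin{equation}\label{eq:DP}
(\partial_{\overline w}f)(y)=[t^{-1}]\Bigg(f(t_1,\dots,t_d)\prod_{p=1}^d\frac{\prod_{q<p}(t_p-t_q)}{\prod_{l\le w_p}(t_p-y_l)}\Bigg)\qquad(w\text{ increasing}).
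\end{equation}

\subsection{Gysin formulas for all Schubert bundles}
Let now $w$ be any word. Cut it at its descents into $k$ increasing runs, numbered $0,\dots,k-1$ from left to right, and set $h=\lceil\log_2k\rceil$. For a position $i\in[1,d]$, let $\epsilon_1(i),\dots,\epsilon_h(i)$ be the binary digits of the number of its run, the most significant one coming first. For $0\le r\le h$, the \emph{block} $B_r(i)$ of level $r$ is the interval of positions having the same first $r$ digits as $i$. For $1\le r\le h$, put
\[
P_r(i)=\begin{cases}\{j\in B_{r-1}(i):w_j\le w_i\}&\text{if }\epsilon_r(i)=0,\\
\{j\in B_{r-1}(i):w_j\ge w_i\}&\text{if }\epsilon_r(i)=1.\end{cases}
\]
We use variables $t_{r,i}$ for $0\le r\le h$ and $1\le i\le d$, those of higher level $r$ being greater. Define
\begin{align*}
K_0&=\prod_{w_j<w_i}(t_{0,i}-t_{0,j})\prod_{i=1}^dt_{0,i}^{-w_i}\,s_{1/t_{0,i}}(E_{w_i}),\\
K_r&=\prod_{i=1}^d\frac{\prod_{j\in P_r(i)\setminus\{i\},\ \epsilon_r(j)\le\epsilon_r(i)}(t_{r,i}-t_{r,j})}{\prod_{j\in P_r(i)}(t_{r,i}-t_{r-1,j})}\qquad(1\le r\le h).
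\end{align*}

\begin{theo}[Gysin formula]\label{theo:gysin}
For every word $w$ and every polynomial $f$ in $d$ variables with coefficients in $A^\bullet X$, one has
\[
(\varpi_w)_*f(x_1,\dots,x_d)=[t^{-1}]\big(f(t_{h,1},\dots,t_{h,d})\,K_0K_1\cdots K_h\big).
\]
\end{theo}
\begin{proof}
By linearity we may assume that $f$ has integer coefficients. Let $w^{(r)}$ be the word obtained by sorting $w$ in increasing order within each block of level $r$. Then $w^{(0)}$ is increasing and $w^{(h)}=w$. Define $u_r\in S_d$ by $w^{(r)}=w^{(r-1)}u_r$.

A block $B$ of level $r-1$ consists of the positions with $\epsilon_r=0$, followed by those with $\epsilon_r=1$, if any. The word $w^{(r-1)}$ increases on $B$, and $w^{(r)}$ increases on each of the two parts. So $u_r$ preserves each such $B$ and restricts to a shuffle of $B$. Moreover $\ell(\overline{w^{(r)}})=\ell(\overline{w^{(r-1)}})+\ell(u_r)$, whence
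\begin{equation}\label{eq:merge}
\partial_{\overline w}=\partial_{\overline{w^{(0)}}}\,\partial_{u_1}\cdots\partial_{u_h}.
\end{equation}

Set $f_h=f$ and $f_{r-1}=\partial_{u_r}f_r$. Let $T_r$ be the list of the variables $t_{r,i}$, arranged in the order in which the letters $w_i$ occur in $w^{(r)}$. We claim that
\[
\tag{$*$} f_{r-1}(T_{r-1})=\big[t_{r,1}^{-1}\cdots t_{r,d}^{-1}\big]\big(f_r(T_r)K_r\big).
\]
To see this, apply Proposition~\ref{prop:shuffle} in each block $B$ of level $r-1$, with $T_r$ in place of $t$ and $T_{r-1}$ in place of $y$. Let $i\in B$, and let $p$ be the position of $w_i$ in $w^{(r)}$. Its position in $w^{(r-1)}$ is $u_r(p)$. Therefore, in $w^{(r-1)}$, the positions $l\in B$ with $l\le u_r(p)$ carry the letters $w_j\le w_i$ with $j\in B$, and those with $l\ge u_r(p)$ carry the letters $w_j\ge w_i$. The denominator of the $p$th factor of~\eqref{eq:shuffle} is thus $\prod_{j\in P_r(i)}(t_{r,i}-t_{r-1,j})$. If $\epsilon_r(i)=0$, its numerator runs over the $j\in B$ with $w_j<w_i$ and $\epsilon_r(j)=0$. If $\epsilon_r(i)=1$, it runs over all $j\in B$ with $w_j>w_i$. This is the $i$th factor of $K_r$, which proves $(*)$.

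By~\eqref{eq:BGG}, \eqref{eq:merge}, and~\eqref{eq:DP} for $w^{(0)}$, the push-forward is $[t_{0,1}^{-1}\cdots t_{0,d}^{-1}](f_0(T_0)K_0)$. It remains to substitute $(*)$ for $r=1,\dots,h$, and to note that $T_h=(t_{h,1},\dots,t_{h,d})$.
\end{proof}

In particular, $d(1+\lceil\log_2m\rceil)$ variables suffice for all Schubert bundles in $\F(d_1,\dots,d_m)(E)$. When $d=n$, the word $w^{(0)}$ is the identity. One can then drop $K_0$ and put $t_{0,i}=y_{w_i}$, which leaves $n\lceil\log_2k\rceil$ variables.

\subsection{Push-forward in $K$-theory}
In this subsection only, $x_i$ and $y_l$ denote the classes of the line bundles $(U_i/U_{i-1})^\vee$ and $(E_l/E_{l-1})^\vee$ in the Grothendieck ring. In the factor $K_0$, we read $t^{-q}s_{1/t}(E_q)$ as $\prod_{l\le q}(t-y_l)^{-1}=\sum_{j\ge0}[\operatorname{Sym}^jE_q^\vee]\,t^{-q-j}$. The kernel then changes only by a Laurent monomial.

\begin{prop}
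One has $(\varpi_w)_*\big(f(x)[\mathcal O_{\Omega_w}]\big)=[t^{-1}]\big(f(t_{h,1},\dots,t_{h,d})\,M\,K_0\cdots K_h\big)$ in the Grothendieck ring of $X$, where
\[
M=\prod_{i=1}^dt_{0,i}^{\,w_i-\#\{j:\,w_j\le w_i\}}\ \prod_{r=1}^h\ \prod_{i:\,\epsilon_r(i)=1}
\frac{\prod_{j\in B_{r-1}(i):\ \epsilon_r(j)=0\text{ or }w_j<w_i}t_{r,j}}{\prod_{j\in B_{r-1}(i):\ w_j<w_i}t_{r-1,j}}.
\]
\end{prop}
\begin{proof}
Bott--Samelson resolutions are rational resolutions \cite[Sect.~3.3--3.4]{BK}. So~\eqref{eq:BGG} holds in $K$-theory, with $\partial_i$ replaced by the Demazure operator $D_i=\partial_ix_i$. The factorization~\eqref{eq:merge} also holds for these operators, and we compare its factors in the two theories.

Let $\omega_i=x_1\cdots x_i$. It commutes with $\partial_j$ for $j\ne i$, and $D_i=\omega_{i-1}^{-1}\partial_i\omega_i$. A shuffle has the reduced factorization $u=\gamma_m\gamma_{m-1}\cdots\gamma_{a+1}$, where $\gamma_p=\sigma_{u_p}\sigma_{u_p+1}\cdots\sigma_{p-1}$. By telescoping, $D_{\gamma_p}=\omega_{u_p-1}^{-1}\partial_{\gamma_p}\omega_{p-1}$. For $p<q$, the element $\omega_{u_p-1}$ commutes with $\partial_{\gamma_q}$, and $\omega_{q-1}$ commutes with $\partial_{\gamma_p}$. Thus
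\[
D_u=\Big(\prod_{p>a}\omega_{u_p-1}^{-1}\Big)\,\partial_u\,\Big(\prod_{p>a}\omega_{p-1}\Big).
\]
Applied in each block, this gives the factors of $M$ with $r\ge1$.

For an increasing word $w$, one has the reduced factorization $\overline w=\eta_1\cdots\eta_d$, where $\eta_p=\sigma_{w_p-1}\cdots\sigma_p$. The operators $D_{\eta_p}$ and $\partial_{\eta_p}x_p^{w_p-p}$ are linear over the polynomials symmetric in $x_p,\dots,x_{w_p}$, and both send $x_p^j$ to the complete symmetric polynomial of degree $j$ in these variables. Hence they agree on polynomials symmetric in $x_{p+1},\dots,x_{w_p}$, and the result is symmetric in $x_p,\dots,x_{w_p}$. Using this for $p=d,\dots,1$, we get $D_{\overline w}g=\partial_{\overline w}\big(g\prod_px_p^{w_p-p}\big)$ for $g\in\Z[x_1,\dots,x_d]$. Applied to $w^{(0)}$, this gives the first factor of $M$.
\end{proof}

\subsection{Symplectic and orthogonal bundles}
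We return to Chow rings. Assume that $E$ has rank $n=2m$ or $2m+1$, and carries a nondegenerate symplectic or quadratic form with values in a line bundle $L$. In the quadratic case the characteristic is not $2$. Assume also that $E_q^\perp=E_{n-q}$. Write $j^*=n+1-j$ for letters, and $y^*=-y-c_1(L)$ for Chern roots. For a word $w=(w_1,\dots,w_m)$ with $w_i\ne w_j^*$ for all $i,j$, the isotropic Schubert bundle is the closure of the locus of isotropic flags satisfying~\eqref{eq:cell}. Every Schubert bundle of partial isotropic flags is a birational image of one of these.

\begin{prop}
For every such $w$, the push-forward of $f(x_1,\dots,x_m)$ from the isotropic Schubert bundle equals $[t^{-1}](f(t_1,\dots,t_m)K)$, for an explicit kernel $K$ in at most $2m(1+\lceil\log_2m\rceil)$ variables. It is a power of $2$ times a product of factors $(t-z)^{\pm1}$ and $(t-z^*)^{-1}$, where $t$ is a variable and $z$ is a variable or some $y_l$.
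\end{prop}
\begin{proof}
Consider two moves on words: exchanging two adjacent letters which are in increasing order, and replacing a last letter $j\le m$ by $j^*$. A sequence of moves from $(1,\dots,m)$ to $w$ defines a Bott--Samelson tower, birational to the Schubert bundle~\cite{Dem}. The Gysin map of an exchange is some $\partial_i$.

The second move replaces $V_m$ by an isotropic space lying between $V_{m-1}$ and $V_{m-1}^\perp$. In the symplectic case this space runs over a projective line. In the odd orthogonal case it runs over a conic. The class of this conic is $2(\xi-y_0)$, where $\xi$ is the hyperplane class and $y_0=-c_1(V_m^\perp/V_m)$. In the even orthogonal case one takes the unique such space different from $V_m$. Put $z=-c_1(V_m/V_{m-1})$. By the case $d=1$ of~\eqref{eq:DP}, the Gysin map of this step has a kernel in one variable, which is respectively
\[
\frac1{(t-z)(t-z^*)},\qquad\frac2{(t-z)(t-z^*)},\qquad\frac1{t-z^*}.
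\]

Let $j_1<\dots<j_k\le m$ be the letters whose stars occur in $w$. We reach $w$ in three stages, and we compose the kernels as in the proof of Theorem~\ref{theo:gysin}.

First, one shuffle brings $j_1,\dots,j_k$ to the end of the word. This costs $m$ variables.

Secondly, we turn this final segment into $j_k^*,\dots,j_1^*$. For $k=1$ this costs one variable. For $k>1$, we treat the last $\lceil k/2\rceil$ letters by induction, move them past the other $\lfloor k/2\rfloor$ letters, and treat the latter by induction. The middle step is a shuffle of $k$ positions. It consists of allowed moves, since starred letters are larger than unstarred ones. The total cost is at most $k(1+\lceil\log_2k\rceil)$.

Thirdly, the word is now increasing and has the same letters as $w$. The factors $K_1,\dots,K_h$ lead from it to $w$, with at most $m\lceil\log_2m\rceil$ variables.
\end{proof}

\section{The number of variables}\label{se:number}
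One might hope that every word has a product formula in $d$ variables, as increasing words do. We show that this is false, and we find the exact range of such formulas. We then turn to asymptotic lower bounds.

\subsection{Formulas without auxiliary variables}
For $w\in S_n$, put
\[
\alpha_p=\min(w_p,\dots,w_n),\qquad\beta_p=\max(w_1,\dots,w_p),\qquad I_p=[\alpha_p,\beta_p].
\]
We say that $v\in S_n$ \emph{fits} $w$ if $v_p\in I_p$ for all $p$. Every $v\le w$ fits $w$. We need two known results.
\begin{itemize}
\item (Sj\"ostrand~\cite{Sjo}, building on~\cite{GR}.) Every permutation fitting $w$ is $\le w$ if and only if $w$ avoids the patterns $4231$, $35142$, $42513$ and $351624$.
\item (Kumar~\cite[Cor.~3.2]{Kum}.) For $v\le w$, the product $c_{v,w}\prod_{i<j}(y_i-y_j)$ is a nonzero polynomial.
\end{itemize}
For $v\le w$ and $p<q$, let $o_v(p,q)$ be the order of $c_{v,w}$ along the hyperplane $y_{v_p}=y_{v_q}$. Thus $o_v(p,q)\ge-1$.

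\begin{lemm}\label{lemm:pole}
If the permutation obtained from $v$ by exchanging $v_p$ and $v_q$ is not $\le w$, then $o_v(p,q)\ge0$.
\end{lemm}
\begin{proof}
By the hypothesis, for each $u\le w$ other than $v$ there is an index $i=i(u)$ with $u_i\ne v_i$ and $\{u_i,v_i\}\ne\{v_p,v_q\}$. Extend~\eqref{eq:loc} linearly over $\Z[y]$, and apply it to $g=\prod_u(x_{i(u)}-y_{u_{i(u)}})$. Only the term indexed by $v$ survives. So $c_{v,w}\,g(y_v)$ is a polynomial, and $g(y_v)$ is prime to $y_{v_p}-y_{v_q}$.
\end{proof}

\begin{prop}\label{prop:range}
A permutation $w\in S_n$ has a product formula in $n$ variables if and only if it avoids $3142$ and $4231$. One can then take the kernel~\eqref{eq:kernel}, with $I_p=[\alpha_p,\beta_p]$.
\end{prop}
\begin{proof}
Assume that $w$ avoids both patterns. The last three patterns of Sj\"ostrand contain $3142$, so condition (1) of Lemma~\ref{lemm:criterion} holds. For $p<q$, the exponent of $y_{w_p}-y_{w_q}$ in the residue of~\eqref{eq:kernel} at $y_w$ is
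\[
\mathbf 1(I_p\cap I_q\ne\emptyset)-\mathbf 1(w_q\in I_p)-\mathbf 1(w_p\in I_q),
\]
where $\mathbf 1$ is the indicator of a condition. If $w_p>w_q$, the three conditions hold and the exponent is $-1$. Suppose that $w_p<w_q$. The last two conditions cannot both hold, since $(\beta_p,w_p,w_q,\alpha_q)$ would be an occurrence of $4231$. If one of them holds, so does the first. If neither holds, the first fails too, since otherwise $w_p<\alpha_q<\beta_p<w_q$ and the same four letters would form $3142$. The exponent is thus $0$. Hence condition (2) holds for one choice of the sign.

Conversely, assume that $w$ has a formula with kernel
\[
K=c\prod_pt_p^{e_p}\prod_{p<q}(t_q-t_p)^{a_{pq}}\prod_{p,l}(t_p-y_l)^{b_{p,l}}.
\]
Taking residues one variable at a time expresses $[t^{-1}](fK)$ as a $\Q(y)$-linear combination of values of $f$ and of its partial derivatives at points of $\{0,y_1,\dots,y_n\}^n$. These functionals of $f$ are linearly independent. A residue taken at some $t_p=t_q$ leads to points with two equal coordinates. So, for $v\in S_n$, the terms at $y_v$ come only from the residues at $t_p=y_{v_p}$, $p=1,\dots,n$. The function $K\prod_p(t_p-y_{v_p})^{-b_{p,v_p}}$ is regular and nonzero at $y_v$. Hence these terms vanish if some $b_{p,v_p}\ge0$. Otherwise they contain the derivative of $f$ of multi-order $(-b_{p,v_p}-1)_p$, with a nonzero coefficient. Comparing with~\eqref{eq:loc} and using Kumar's result, we find
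\begin{equation}\label{eq:board}
v\le w\iff b_{p,v_p}=-1\text{ for all }p,
\end{equation}
and, for $v\le w$,
\begin{equation}\label{eq:order}
o_v(p,q)=a_{pq}+b_{p,v_q}+b_{q,v_p}.
\end{equation}

For every $l\in I_p$ there is a $v\le w$ with $v_p=l$. Indeed, suppose that $l>w_p$, the case $l<w_p$ being symmetric. If $l$ stands to the left of $w_p$, exchange these two letters. If not, the letters $\beta_p,w_p,l$ occur in this order, and we sort them. By~\eqref{eq:board}, it follows that $b_{p,l}=-1$ for all $l\in I_p$, and then that every permutation fitting $w$ is $\le w$. Therefore $w$ avoids $4231$, $35142$ and $42513$.

Suppose now that $w$ contains $3142$, on positions $p_1<\dots<p_4$ and letters $j_1<\dots<j_4$. A letter larger than $j_4$ before position $p_2$ would produce $4231$ or $35142$. A letter smaller than $j_1$ after position $p_3$ would produce $4231$ or $42513$. Hence $\beta_{p_2}<j_4$ and $\alpha_{p_3}>j_1$, so that
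\[
\tag{$**$}\text{no $v\le w$ has $j_4$ in position $p_1$ or $p_2$, or $j_1$ in position $p_3$ or $p_4$.}
\]
For $\tau\le3142$ in $S_4$, rearranging the four letters according to $\tau$ gives a permutation $v\le w$. We abbreviate $o_v(p_r,p_s)$ to $o_\tau(r,s)$. By~\eqref{eq:board} and~\eqref{eq:order},
\[
\sum_{r<s}o_\tau(r,s)=\sum_{r<s}a_{p_rp_s}+\sum_{r,s}b_{p_r,j_s}+4.
\]
This does not depend on $\tau$, and it equals $-3$ for $\tau=3142$ by~\eqref{eq:loc}. For $\tau=1234$, the orders attached to $(1,3)$, $(1,4)$ and $(2,4)$ are nonnegative, by $(**)$ and Lemma~\ref{lemm:pole}. The three others are at least $-1$. Therefore $o_{1234}(2,3)=-1$. Moreover $o_{3142}(2,3)=0$, and~\eqref{eq:order} gives
\[
-1=o_{3142}(2,3)+o_{1234}(2,3)=o_{2134}(2,3)+o_{1243}(2,3).
\]
Both terms on the right are nonnegative, again by $(**)$ and Lemma~\ref{lemm:pole}. This contradiction shows that $w$ avoids $3142$.
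\end{proof}

For a word $w$ of length $d\le n$, let $\widehat w\in S_{n+1}$ be $w$ followed by the missing letters of $[1,n+1]$ in \emph{decreasing} order.

\begin{theo}\label{theo:range}
A word $w$ of length $d$ has a product formula in $d$ variables if and only if $\widehat w$ avoids $3142$ and $4231$.
\end{theo}
\begin{proof}
One has $\partial_{\widehat w}=\partial_{\overline w}\,\partial_\rho$, where $\rho$ reverses $[d+1,n+1]$. By Proposition~\ref{prop:range} applied to this reversal,
\[
\partial_\rho f=\pm[t^{-1}]\Bigg(f(x_1,\dots,x_d,t_{d+1},\dots,t_{n+1})\prod_{p>d}\frac{\prod_{q\le d}(t_p-x_q)\prod_{d<q<p}(t_p-t_q)}{\prod_{l\le n+1}(t_p-x_l)}\Bigg).
\]
The denominators are symmetric in $x$, so they commute with $\partial_{\overline w}$. Among the $x_i$, the rest involves only $x_1,\dots,x_d$. A formula in $d$ variables for $w$ thus yields a formula in $n+1$ variables for $\widehat w$, and $\widehat w$ must avoid both patterns.

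Conversely, assume that $\widehat w$ avoids them, and let $\alpha$ be its last letter. The letters $1,\dots,\alpha-1$ belong to $w$. They fill its first $\alpha-1$ positions, since a letter $b>\alpha$ preceding a letter $a<\alpha$ would give the occurrence $(b,a,n+1,\alpha)$ of $3142$. For $p>d$, the interval $I_p$ of $\widehat w$ is $[\alpha,n+1]$, and it meets $I_q$ exactly when $q\ge\alpha$. The kernel of $\widehat w$ is therefore
\[
K'\prod_{p>d}\frac{\prod_{\alpha\le q<p}(t_p-t_q)}{\prod_{\alpha\le l\le n+1}(t_p-y_l)},
\]
where $K'$ is a kernel in $t_1,\dots,t_d$. Apply it to $f(x_1,\dots,x_d)\prod_{p>d}x_p^{n+1-p}$, whose image under $\partial_\rho$ is $f$. Extracting $t_{n+1}^{-1},\dots,t_{d+1}^{-1}$ in this order gives the factor $1$ each time. So $K'$ is a kernel for $w$.
\end{proof}

For instance, the word $(3,1)$ has no product formula in two variables.

\subsection{Lower bounds}
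The method of~\cite{DP2} and the Bott--Samelson method both spend one variable on each step of a chain of projective bundles. No such chain can match Theorem~\ref{theo:gysin}.

\begin{prop}
Let $X$ be a point, $n=2k$ and $w=(k+1,\dots,2k,1,\dots,k)$. A chain of projective bundles with a birational morphism onto $\Omega_w$ has at least $n^2/4$ steps.
\end{prop}
\begin{proof}
The divisor class group of a chain with $N$ steps has rank at most $N$, and it surjects onto that of the normal variety $\Omega_w$. The latter is free on the Schubert divisors of $\Omega_w$. There are $k^2$ of them, since exchanging any $w_p$, $p\le k$, with any $w_q$, $q>k$, lowers the length by exactly one.
\end{proof}

This $w$ is a shuffle, so Proposition~\ref{prop:shuffle} treats it with $n$ variables. We now allow as building blocks all the permutations having a formula without auxiliary variables.

\begin{defi}
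A \emph{composite formula} for $w\in S_n$ is given by a factorization $w=u_1\cdots u_r$ with $\ell(w)=\sum\ell(u_i)$, where each $u_i$ is a permutation of an interval of $m_i\ge1$ integers and has, as such, a product formula in $m_i$ variables. The composition of these formulas computes $\partial_w$ with $m_1+\dots+m_r$ variables. We denote by $N(w)$ the least possible value of this sum.
\end{defi}

\begin{theo}
One has $N(w)\le n\lceil\log_2n\rceil$ for all $w\in S_n$. For every $c<1/6$, the proportion of the $w\in S_n$ with $N(w)\le c\,n\log_2n$ tends to $0$ as $n\to\infty$.
\end{theo}
\begin{proof}
The upper bound follows from~\eqref{eq:merge}. For the lower bound, we count the permutations with $N(w)\le N$.

The sequence $(m_i)$ is determined by the set of its partial sums, so there are at most $2^N$ choices for it. By the proof of Proposition~\ref{prop:range}, $u_i$ is the greatest permutation fitting $u_i$. As an element of $S_{m_i}$, it is thus determined by two weakly increasing sequences $(\alpha_p)$ and $(\beta_p)$ in $[1,m_i]$. This leaves at most $16^{m_i}$ choices for $u_i$, and at most $16^N$ in all.

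It remains to place the intervals. Let $a_i$ be the left end of the $i$th one. If the $(i+1)$th interval lies entirely to the left of the $i$th, the two factors commute and we exchange them. This lowers $(a_1,\dots,a_r)$ lexicographically, so we may assume that $a_{i+1}+m_{i+1}>a_i$ for all $i$. Then the numbers $a_i+m_1+\dots+m_i$ form a strictly increasing sequence in $[1,n+N]$, which leaves at most $2^{n+N}$ choices.

Altogether, at most $2^{n+6N}$ permutations satisfy $N(w)\le N$. The claim follows, since $\log_2n!=n\log_2n-O(n)$.
\end{proof}

\section{Duality for flag bundles}\label{se:duality}
In this section $E$ is any vector bundle of rank $n$, with no reference flag. We consider $\pi\colon\F(d_1,\dots,d_m)(E)\to X$, where $0<d_1<\dots<d_m=d\le n$. If the descents of $u\in S_\infty$ are among the $d_i$, then $\Sch_u(x_1,\dots,x_d)$ defines a class $\Sch_u(U_\bullet)$ on this bundle. For $m=1$, these are the Schur classes $s_\alpha(U_d)$ of~\cite{DP2}.

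Let $F_z$ be the Stanley symmetric function of $z\in S_\infty$, that is, the stable limit of $\Sch_z$. We denote by $F_z(E)$ its value on the Chern roots of $E^\vee$. Let $w_0$ be the longest element of $S_n$, and $x^\delta=\Sch_{w_0}=x_1^{n-1}\cdots x_{n-1}$. We recall the formula of Lascoux and Sch\"utzenberger (see \cite[Chap.~IV and~VII]{Mac} or \cite[Sect.~2.2]{HMP}):
\begin{equation}\label{eq:stanley}
\partial_{w_0}(x^\delta\Sch_z)=F_z(x_1,\dots,x_n)\qquad\text{if }\Sch_z\in\Z[x_1,\dots,x_n].
\end{equation}

Let $u,v\in S_\infty$ have their descents among the $d_i$, and choose $N\ge n$ with $v\in S_N$. Let $u^+$ be the permutation which begins with $u_1+N-n,\dots,u_d+N-n$ and whose remaining entries increase. Let $w_P\in S_N$ reverse each of the intervals into which the $d_i$ cut $[1,N]$. Define $\dual v\in S_N$ by $\dual v_i=N+1-v_{w_P(i)}$.

\begin{theo}[Strong duality for flag bundles]\label{theo:duality}
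With $z=u^+(\dual v)^{-1}$, one has
\[
\pi_*\big(\Sch_u(U_\bullet)\,\Sch_v(U_\bullet)\big)=
\begin{cases}F_z(E)&\text{if }\ell(z)=\ell(u^+)-\ell(\dual v),\\0&\text{otherwise.}\end{cases}
\]
\end{theo}
The proof combines~\eqref{eq:stanley} with the adjunction argument that gives the classical duality in complementary degrees \cite[Chap.~V]{Mac}.
\begin{proof}
Inside the flag bundle of $E\oplus\mathcal O^{N-n}$, the flag bundle of $E$ is the zero scheme of a regular section of $(U_d^\vee)^{\oplus(N-n)}$. Its class is thus $(x_1\cdots x_d)^{N-n}$. Moreover $(x_1\cdots x_d)^{N-n}\Sch_u=\Sch_{u^+}$. Indeed, both sides are the same monomial when $u_1>\dots>u_d$, and the general case follows by applying operators $\partial_i$ with $i<d$. Since $F_z(E\oplus\mathcal O^{N-n})=F_z(E)$, we may assume that $N=n$. Then $u^+=u$ and $\dual v=w_0vw_P$.

By the splitting principle, we may also assume that $E$ has a reference flag. By~\eqref{eq:BGG}, $\pi_*$ is then given by $\partial_{w_0w_P}$. The polynomial $\Sch_u$ is symmetric in each interval reversed by $w_P$. By~\eqref{eq:sch}, one has $\Sch_v=\partial_{w_P}\Sch_{vw_P}$ and $\Sch_{vw_P}=\partial_{(\dual v)^{-1}}x^\delta$. Hence
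\[
\partial_{w_0w_P}(\Sch_u\Sch_v)=\partial_{w_0}(\Sch_u\Sch_{vw_P})=\partial_{w_0}\big(\Sch_u\cdot\partial_{(\dual v)^{-1}}x^\delta\big).
\]
The identity $\partial_i(f\,\partial_ig)=\partial_if\,\partial_ig=\partial_i(g\,\partial_if)$ implies $\partial_{w_0}(f\,\partial_ig)=\partial_{w_0}(g\,\partial_if)$ for $i<n$. So the last expression equals $\partial_{w_0}(x^\delta\cdot\partial_{\dual v}\Sch_u)$, and we conclude by~\eqref{eq:sch} and~\eqref{eq:stanley}.
\end{proof}

For $m=1$, the permutations $u$ and $v$ correspond to partitions $\alpha$ and $\beta$. Then $u^+$ and $\dual v$ correspond to $\lambda=\alpha+(N-n)^d$ and to the complement $\mu$ of $\beta$ in the rectangle $(N-d)^d$. The condition on lengths means $\mu\subseteq\lambda$, and $F_z=s_{\lambda/\mu}$ by~\cite{BJS}. We recover the duality theorem of~\cite{DP2}. For any $m$, the rule of Edelman and Greene~\cite{EG} for $F_z$ expands the push-forward as an explicit nonnegative combination of Schur classes of $E$.

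\section{Schubert classes in flag bundles}\label{se:giambelli}
In~\cite{DP2}, the Schubert classes of a Grassmann bundle are recovered from the Gysin formula by solving a triangular system. For flag bundles, where these classes are the double Schubert polynomials~\cite{Ful92}, we use instead the method of the diagonal described by Pragacz in~\cite{Pra}. We keep the notation of Theorem~\ref{theo:gysin}, and we write $c_{1/t}=\sum_jc_j\,t^{-j}$.

\begin{coro}[Giambelli formula]
For every word $w$, the class of $\Omega_w$ in $\F=\F(1,\dots,d)(E)$ is
\[
[\Omega_w]=[t^{-1}]\Big(K_0K_1\cdots K_h\prod_{i=1}^dt_{h,i}^{\,n-i}\,c_{1/t_{h,i}}(E/U_i)\Big).
\]
\end{coro}
\begin{proof}
Let $\Delta\subseteq\F\times_X\F$ be the diagonal, and mark with a prime the objects coming from the first factor. On the locus $U'_{i-1}=U_{i-1}$, the condition $U'_i=U_i$ is the vanishing of a regular section of the bundle $\operatorname{Hom}(U'_i/U'_{i-1},E/U_i)$, which has rank $n-i$. Hence $[\Delta]=f(x'_1,\dots,x'_d)$, where $f(t)=\prod_it_i^{n-i}c_{1/t_i}(E/U_i)$. Now $[\Omega_w]$ is the push-forward of $[\Delta]\cap[\Omega_w\times_X\F]$ to the second factor. Since $\Omega_w\times_X\F\to\F$ is the Schubert bundle of $w$ over the base $\F$, Theorem~\ref{theo:gysin} gives the result.
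\end{proof}

\end{document}
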